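\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\opL}{\mathcal{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\core}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\bL}{\bar\Lambda}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\sgn}{sgn}

\title[Sharp $L^2$-convergence rates for the zigzag process]
{On sharp $L^2$-convergence rates for the zigzag process: all refreshment
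rates and non-smooth potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to universal constants, the worst-case $L^2$-convergence rate
of the zigzag process with Gaussian velocities on strongly log-concave targets,
for every refreshment rate and every dimension $d\ge2$, in a class of potentials
containing the smooth ones and their Lipschitz perturbations. For slow
refreshment the rate exceeds the estimate of Lu and Wang by a factor as large as
the condition number, and it contains a logarithm that cannot be removed. We
also show that under a logarithmic Sobolev inequality no upper bound on the
Hessian is needed: the stationary flip rate of a coordinate takes its place. For
velocities in $\{-1,1\}^d$ the resulting estimate is dimension free. A
Poincar\'e inequality is not enough for this.
\end{abstract}
\maketitle

\section{Introduction}

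The zigzag process \cite{BFR} is one of the main piecewise deterministic Markov
processes used in Markov chain Monte Carlo. To sample a probability measure
$\mathrm d\mu=e^{-U(x)}\ud x$ on $\RR^d$, it moves a particle along straight
lines and reverses one component of the velocity at a time. In addition, the
whole velocity is redrawn from a law $\kappa$ at a refreshment rate $\gamma>0$.
The generator is
\begin{equation}\label{eq:L}
 \opL f=v\cdot\nabla_xf+\sum_{k=1}^d(v_k\partial_kU)_+(\B_kf-f)+\gamma(\Pi f-f),
\end{equation}
where $\B_k$ changes the sign of $v_k$ and $\Pi f=\int f\ud\kappa(v)$. The
measure $\rho=\mu\otimes\kappa$ is invariant. We consider two velocity laws:
the standard Gaussian, as in \cite{LW}, and the uniform law on $\{-1,1\}^d$, as
in \cite{BFR}. We refer to the second as \emph{unit speeds}.

Let $P_t=e^{t\opL}$. We measure convergence by the relaxation time
\[
 \trel=\inf\Bigl\{t>0:\ \norm{P_tf}_{L^2(\rho)}\le\tfrac12\norm f_{L^2(\rho)}
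 \text{ whenever }\textstyle\int f\ud\rho=0\Bigr\}.
\]
For mean-zero $f$ one then has
\begin{equation}\label{eq:decay}
 \norm{P_tf}_{L^2(\rho)}\le2e^{-\nu t}\norm f_{L^2(\rho)},\qquad \nu=\frac{\log2}{\trel}.
\end{equation}
Conversely, an estimate of this form with prefactor $C_0$ and rate $\nu$ implies
$\trel\le\log(2C_0)/\nu$.

Geometric ergodicity of the zigzag process was proved in \cite{BRZ}, and explicit
$L^2$ rates in \cite{ADNR} by the method of \cite{DMS}. Using the variational
approach of \cite{AAMN,CLW}, Lu and Wang \cite[Theorem 1]{LW} obtained rates for
randomized Hamiltonian Monte Carlo, the bouncy particle sampler and the zigzag
process. If $\mu$ has Poincar\'e constant $m$, the embedding
$H^1(\mu)\subset L^2(\mu)$ is compact and $\norm{\nabla^2U}\le L$, their zigzag
estimate is
\begin{equation}\label{eq:LW}
 \trel\le C\,\frac{(\sqrt m+\sqrt L+\gamma)^2}{m\gamma}.
\end{equation}
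If only $\norm{\nabla^2U}\le M(1+|\nabla U|)$ is known, $\sqrt L$ is replaced by
$M\sqrt d$.

The variational approach was extended to other velocity laws and jump mechanisms
in \cite{EGHLM}. Lu and Luo \cite{LL} recently proved decay of the R\'enyi
divergence, with the same dependence on $\gamma$ and $L$ as in \eqref{eq:LW}.
They also gave two-dimensional Gaussian targets with $m=1$ whose mixing time is
at least of order $\sqrt L/\log L$; the scaling limits of \cite{BKR} describe this
slowdown. Apart from separable and nearly separable potentials \cite{ADNR,LW},
the dimension-free rates that we know of require an upper bound on the Hessian.

Our goal is to find the correct dependence on $\gamma$ in \eqref{eq:LW}, and to
find what replaces $L$ when the Hessian is unbounded. We do not consider the other
two samplers of \cite{LW}.

\subsection*{Notations}
Norms and inner products are those of $L^2(\rho)$, or of $L^2(\mu)$ for functions
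of $x$ alone, and $L^2_0$ is the subspace of mean-zero functions. We write
$\partial_k=\partial_{x_k}$, $\partial_k^*=-\partial_k+\partial_kU$ and
$\nabla^*\phi=\sum_k\partial_k^*\phi_k$. The velocity is decomposed as
$v_k=\sigma_ks_k$ with signs $\sigma_k\in\{-1,1\}$ and speeds $s_k=|v_k|$. For a
symmetric matrix $A$, the relation $\nabla^2U\succeq A$ means that
$U-\frac12x^\top Ax$ is convex. We write $a\lesssim b$ if $a\le Cb$ with a
universal constant $C$. Finally,
\[
 \ell(r):=\log\bigl(e+\min\{d,r\}\bigr).
\]

\subsection{Assumptions and Main Results}

\begin{assumption}[Poincar\'e inequality]\label{as:P}
There is $m>0$ such that $m\Var_\mu(w)\le\norm{\nabla w}^2$ for all
$w\in H^1(\mu)$.
\end{assumption}

\begin{assumption}[Lower Hessian bound]\label{as:K}
$U$ is finite and $\nabla^2U\succeq-KI$ for some $K\ge0$.
\end{assumption}

Assumption~\ref{as:K} is in force throughout. It makes $U$ locally Lipschitz,
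which suffices to define $P_t$ (Lemma~\ref{lem:gen}). We assume no compact
embedding. The next condition replaces the upper Hessian bound in our first
theorem.

\begin{assumption}[Hardy inequality]\label{as:H}
There are $\Lambda_1,\dots,\Lambda_d>0$ such that
\[
 \norm{w\,\partial_kU}\le\Lambda_k\norm w+2\norm{\partial_kw}
 \qquad\text{for all }w\in C_c^\infty(\RR^d)\text{ and all }k.
\]
We put $\Lambda=\max_k\Lambda_k$.
\end{assumption}

By density the inequality extends to $w\in H^1(\mu)$. It holds with
\begin{equation}\label{eq:crit}
 \Lambda_k=\sqrt{L_k}+2M_k\qquad\text{if}\quad U=U_1+U_2,\quad U_1\in C^2,\quad
 \partial_k^2U_1\le L_k,\quad|\partial_kU_2|\le M_k
\end{equation}
(see Section~\ref{sec:gauss}). So one may take $\Lambda=\sqrt L$ in the setting of
\eqref{eq:LW}, and non-smooth terms such as $\ell^1$ penalties are allowed.

\begin{theorem}\label{thm:main}
Let the velocities be Gaussian, let Assumptions~\ref{as:P}--\ref{as:H} hold, and
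let $\gamma>0$.
\begin{enumerate}
\item[(a)] With $\omega=\sqrt{m+K}$,
\[
 \trel\lesssim\frac{(\gamma+\omega)^2}{m\gamma}
 +\frac\Lambda m\Bigl(\frac\omega\gamma+\ell\Bigl(\frac\Lambda{\gamma+\omega}\Bigr)\Bigr).
\]
\item[(b)] Put $\lambda_k=\gamma+\Lambda_k\,\ell(\Lambda_k/\gamma)$. If
$\nabla^2U\succeq\Theta^{-1}\diag(\lambda_1,\dots,\lambda_d)$ for some $\Theta>0$,
then $\trel\lesssim\gamma^{-1}+\Theta$. In particular, if $\nabla^2U\succeq mI$,
then
\begin{equation}\label{eq:sharp}
 \trel\lesssim\frac1\gamma+\frac\gamma m
 +\frac\Lambda m\log\Bigl(e+\min\Bigl\{d,\frac\Lambda\gamma\Bigr\}\Bigr).
\end{equation}
\end{enumerate}
\end{theorem}

Since $\ell(r)\le1+r$, part (a) contains \eqref{eq:LW}, and it is stronger when
$\gamma+\omega\ll\sqrt L$. Table~\ref{tab} compares part (b) with \eqref{eq:LW}.
The rate $m/\sqrt L$, which \eqref{eq:LW} gives only for $\gamma$ of order
$\sqrt L$, persists up to a logarithm until $\gamma$ is about $L/m$ times smaller.

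\begin{table}[htpb]
\centering\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c}
 refreshment rate & $\nu$ from \cite{LW} & $\nu$ from Theorem~\ref{thm:main}\\ \hline\hline
 $\gamma\le\gamma_*$ & $m\gamma/L$ & $\gamma$\\ \hline
 $\gamma_*\le\gamma\le\sqrt L$ & $m\gamma/L$ & $m/\bigl(\sqrt L\,\ell(\sqrt L/\gamma)\bigr)$\\ \hline
 $\gamma\ge\sqrt L$ & $m/\gamma$ & $m/\gamma$
\end{tabular}
\medskip
\caption{Guaranteed rates, up to constants, when $mI\preceq\nabla^2U\preceq LI$.
Here $\gamma_*=m/(\sqrt L\,\ell(L/m))$.}\label{tab}
\end{table}

Our second theorem drops Assumption~\ref{as:H}. Define
\[
 \bL:=\max_k\int|\partial_kU|\ud\mu .
\]
Up to a numerical factor, $\bL$ is the largest mean number of flips per unit time
that a coordinate makes in equilibrium. Taking $w=1$ in Assumption~\ref{as:H}
shows that $\bL\le\Lambda$. For convex $U$, integration along lines gives
\begin{equation}\label{eq:flip}
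 \int|\partial_kU|\ud\mu=2\int_{\RR^{d-1}}\max_{x_k}e^{-U(x)}\prod_{j\ne k}\mathrm dx_j,
\end{equation}
which is always finite. For example, if $\mathcal K$ is a convex body and
$U=\frac12|x|^2+N\operatorname{dist}(x,\mathcal K)^2+\text{const}$, then $\bL$
stays bounded as $N\to\infty$, whereas $L\to\infty$.

\begin{theorem}\label{thm:rough}
Let Assumption~\ref{as:K} hold, and suppose that $\mu$ satisfies the logarithmic
Sobolev inequality
\begin{equation}\label{eq:LSI}
 \int w^2\log w^2\ud\mu\le\frac2m\norm{\nabla w}^2\qquad\text{whenever }\norm w=1.
\end{equation}
Put $\beta=1+K/m$. Then for every $\gamma>0$,
\[
 \trel\lesssim
 \begin{cases}
  \dfrac\beta\gamma+\dfrac\gamma m+\dfrac{\beta^2\bL}m,&\text{for unit speeds;}\\[3mm]
  d\Bigl(\dfrac\beta\gamma+\dfrac\gamma m\Bigr)+\dfrac{\beta^2\bL}m\log(e+d),
  &\text{for Gaussian velocities.}
 \end{cases}
\]
\end{theorem}

Every potential with $\nabla^2U\succeq mI$ satisfies these hypotheses with
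$\beta=1$. Since $\bL\gtrsim\sqrt m$ (see \eqref{eq:bLm}), the choice
$\gamma=\sqrt m$ gives the rate $m/\bL$ for unit speeds, in every dimension and
with no smoothness assumption.

The third theorem shows to what extent these estimates are optimal.

\begin{theorem}\label{thm:lower}\leavevmode
\begin{enumerate}
\item[(a)] Let $d\ge2$, $m>0$ and $\Lambda\ge5\sqrt m$. There is a potential with
$\nabla^2U\succeq mI$, satisfying Assumption~\ref{as:H} with $\Lambda_k=\Lambda$,
such that for every $\gamma>0$,
\[
 \trel\gtrsim
 \begin{cases}
  \dfrac1\gamma+\dfrac{\gamma+\Lambda\,\ell(\Lambda/\gamma)}m,&\text{for Gaussian velocities;}\\[3mm]
  \dfrac{\gamma+\Lambda}m,&\text{for unit speeds.}
 \end{cases}
\]
There is also a quadratic potential with $mI\preceq\nabla^2U\preceq\Lambda^2I$
for which these bounds hold whenever $d\ge\Lambda^2/\gamma^2$.
\item[(b)] Let $\mu=N(0,A^{-1})$ be any Gaussian target and let the velocities be
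Gaussian. Let $\Theta_A$ be the largest eigenvalue of
$A^{-1}\diag(\gamma+\sqrt{A_{kk}})$, and put
$\ell_A=\log(e+\max_k\sqrt{A_{kk}}/\gamma)$. Then
\[
 \frac1\gamma+\frac{\Theta_A}{\ell_A}\lesssim\trel\lesssim\frac1\gamma+\ell_A\Theta_A .
\]
\item[(c)] For every $N\ge4$ there is a convex potential on $\RR^2$ with
Poincar\'e constant $m\gtrsim1$ and with $\bL\lesssim1$, such that
$\trel\gtrsim N$ for every $\gamma>0$ and both velocity laws.
\end{enumerate}
\end{theorem}

By (a), the estimate \eqref{eq:sharp} is sharp in all four parameters. So are
Theorem~\ref{thm:main}(a) for $\gamma\ge\omega$ and the rate $m/\bL$ for unit
speeds. By (b), Theorem~\ref{thm:main}(b) is sharp up to logarithms for each
individual Gaussian target. By (c), the inequality \eqref{eq:LSI} cannot be
weakened to Assumption~\ref{as:P} in Theorem~\ref{thm:rough}.

Some questions remain. We do not know whether the factor $d$ in the Gaussian case
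of Theorem~\ref{thm:rough} is necessary, or whether Theorem~\ref{thm:main}(a) is
sharp for $\gamma<\omega$. Potentials whose Hessian is unbounded below, which
\cite{LW} allows at the price of $M\sqrt d$, are not covered.

\smallskip

We close the introduction with the strategy of the proof. As in \cite{LW}, we
prove a Poincar\'e-type inequality by testing the equation with a solution of a
divergence equation $\nabla^*\phi=g$. The test function there is linear in $v$,
and only the dissipation from refreshment is used. We use the dissipation from
the flips as well, and test with a regularization of $\sum_k\phi_k/v_k$. The field
$\phi$ is the least-energy solution in a metric that depends on the speeds, and a
monotonicity property in that metric lets us average over them.
Theorem~\ref{thm:rough} needs in addition a dimension-free trace inequality,
which we prove by optimal transport.

Heuristically, the logarithm arises as follows. In a strongly correlated target
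the coordinates must move together, so their common diffusivity is governed by
the harmonic mean of the speeds. The mean of $1/|v_k|$ diverges logarithmically.
It is cut off either at $|v_k|\approx\gamma/\Lambda$ by refreshment, or at $1/d$,
the order of the smallest of $d$ speeds.

\section{Proofs}

The dissipation of a function $f(x,v)$ is
\[
 \D(f):=\gamma\norm{f-\Pi f}^2+\sum_k\int s_k|\partial_kU|\,(f_k^-)^2\ud\rho,
 \qquad f_k^-:=\tfrac12(f-\B_kf).
\]
A \emph{test field} for $g\in L^2_0(\mu)$ is a family $a=(a_1,\dots,a_d)$ of
functions of $(x,s)$ such that $a_k,\nabla_xa_k\in L^2(\rho)$ and
\[
 G:=\sum_ks_k\partial_k^*a_k\in L^2(\rho),\qquad\Pi G=g.
\]
Its cost is
\begin{equation}\label{eq:cost}
 \Q(a):=\frac1\gamma\norm G^2+\frac2\gamma\sum_{j,k}\norm{s_j\partial_ja_k}^2
 +\sum_k\int\bigl(\gamma+s_k|\partial_kU|\bigr)a_k^2\ud\rho.
\end{equation}
All our upper bounds follow from the next statement, which holds for both
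velocity laws.

\begin{theorem}\label{thm:poincare}
Suppose that every $g\in L_0^2(\mu)$ has a test field with $\Q(a)\le Q\norm g^2$.
Then every mean-zero $f$ in the domain of $\opL$ satisfies
\begin{equation}\label{eq:poincare}
 \norm f\le\sqrt Q\,\bigl(2\D(f)^{1/2}+\gamma^{-1/2}\norm{\opL f}\bigr),
\end{equation}
and $\trel\le40\,Q$.
\end{theorem}

We first record two lemmas, one on the generator and one on the divergence
equation. We give $\opL$ its maximal domain $D(\opL)$, consisting of the
$f\in L^2(\rho)$ for which \eqref{eq:L}, with distributional derivatives, lies in
$L^2(\rho)$. Let $\core$ be the set of $f\in L^2(\rho)$ with bounded support and
$\nabla_xf\in L^2(\rho)$, and let $\F f(x,v)=f(x,-v)$.

\begin{lemma}\label{lem:gen}
The set $\core$ is a core for $\opL$, and $\opL^*=\F\opL\F$. The operator $\opL$
generates a contraction semigroup $P_t$ that preserves constants and means.
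Moreover, $-\ip f{\opL f}=\D(f)$ for all $f\in D(\opL)$.
\end{lemma}

For smooth $U$ this is the transition semigroup studied in \cite{LW}. For
non-smooth $U$ we take it as the definition.

\begin{proof}
Integration by parts and the substitutions $v_k\mapsto-v_k$ show that the formal
adjoint of $\opL$ is
\begin{equation}\label{eq:adj}
 \F\opL\F h=-v\cdot\nabla_xh+\sum_k(-v_k\partial_kU)_+(\B_kh-h)+\gamma(\Pi h-h),
\end{equation}
and that $-\ip f{\opL f}=\D(f)$ on $\core$.

The refreshment term is bounded, so we may omit it in proving the core property.
The remaining operator commutes with multiplication by $\one_{\{|v|\le n\}}$. Its
commutator with a cutoff $\chi(x/n')$ is multiplication by
$v\cdot(\nabla\chi)(x/n')/n'$. Letting $n'\to\infty$ and then $n\to\infty$, we
approximate any $f\in D(\opL)$ in graph norm by functions of bounded support. On a
bounded set the jump rates are bounded and $e^{-U}$ is bounded above and below.
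Hence such functions have $v\cdot\nabla_xf\in L^2$, and their mollifications in
$x$, which lie in $\core$, converge in graph norm.

Thus $\core$ is a core, and $\opL^*$ is \eqref{eq:adj} on its maximal domain. Both
$\opL$ and $\opL^*$ are dissipative and annihilate constants, so the
Lumer--Phillips theorem gives the semigroup. The identity for $\D$ extends to
$D(\opL)$ because $\D^{1/2}$ is a seminorm that is continuous in graph norm on
$\core$ and lower semicontinuous in $L^2(\rho)$.
\end{proof}

\begin{lemma}\label{lem:flow}
Let Assumption~\ref{as:P} hold, let $\nabla^2U\succeq A$ for a symmetric matrix
$A$, and let $g\in L^2_0(\mu)$. For $S=\diag(S_1,\dots,S_d)$ with $S_k>0$, let
$u\in H^1(\mu)$ solve $\nabla^*S\nabla u=g$, and put $\phi=\phi^S=S\nabla u$. Then:
\begin{enumerate}
\item[(i)] $\phi_k\in H^1(\mu)$ for all $k$, and
\[
 \sum_{j,k}\frac{S_j}{S_k}\norm{\partial_j\phi_k}^2+\int\phi^\top A\phi\ud\mu\le\norm g^2;
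\]
\item[(ii)] $\norm{\phi^S_k}$ is nondecreasing in $S_k$ when the other entries of
$S$ are fixed;
\item[(iii)] if $S=I$, then $\norm\phi^2\le\norm g^2/m$ and
$\sum_{j,k}\norm{\partial_j\phi_k}^2\le(1+K/m)\norm g^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Lax--Milgram theorem, $u$ exists and is unique up to a constant, and
$\phi^S$ depends continuously on $S$ in $L^2(\mu)$.

(i) For smooth $U$ and a smooth compactly supported field $\phi$, Bochner's
identity reads
\[
 \norm{\nabla^*\phi}^2=\int\Bigl(\sum_{j,k}\partial_j\phi_k\,\partial_k\phi_j
 +\phi^\top\nabla^2U\phi\Bigr)\ud\mu .
\]
If $\phi=S\nabla u$, then
$\partial_j\phi_k\,\partial_k\phi_j=(S_j/S_k)(\partial_j\phi_k)^2$. Mollification
preserves $\nabla^2U\succeq A$, so for our $U$ the inequality holds for all
$u\in C_c^\infty$, with $\nabla^*S\nabla u$ in place of $g$.

Next, $C_c^\infty$ is a core for $\nabla^*S\nabla$. Indeed, let $h\in L^2(\mu)$ be
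orthogonal to $(1+\nabla^*S\nabla)C_c^\infty$. Then $q=he^{-U}$ solves
$\operatorname{div}(S\nabla q)=q-\operatorname{div}(qS\nabla U)\in H^{-1}_{\rm loc}$,
so $h\in H^1_{\rm loc}$. Testing with $\chi^2h$ for a cutoff $\chi$ gives
$\norm{\chi h}^2\le\int h^2\,\nabla\chi^\top S\nabla\chi\ud\mu$, whence $h=0$. Now
approximate $u$ in graph norm by $u_n\in C_c^\infty$. The inequality applied to
differences shows that $\nabla^2u_n$ is Cauchy in $L^2(\mu)$, and (i) follows in
the limit.

(ii) We use Thomson's principle. Put $J_S(\phi)=\sum_k\norm{\phi_k}^2/S_k$. For
another matrix $S'$ we have $\ip{\phi^{S'}-\phi^S}{\nabla u}=0$, so
$J_S(\phi^S)\le J_S(\phi^{S'})$. Likewise $J_{S'}(\phi^{S'})\le J_{S'}(\phi^S)$. If
$S$ and $S'$ differ only in the $k$-th entry, adding the two inequalities gives
\[
 \Bigl(\frac1{S_k}-\frac1{S_k'}\Bigr)\bigl(\norm{\phi_k^S}^2-\norm{\phi_k^{S'}}^2\bigr)\le0 .
\]

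(iii) We have $\norm{\nabla u}^2=\ip gu\le m^{-1/2}\norm g\norm{\nabla u}$. The
second bound then follows from (i) with $A=-KI$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poincare}]
Since $\norm G\ge\norm g$, we have $Q\ge1/\gamma$. Let $a$ be a test field for $g$
with $\Q(a)\le Q\norm g^2$, and put
\[
 \psi=\sum_k\sigma_ka_k,\qquad X=\sum_{j\ne k}\sigma_j\sigma_k\,s_j\partial_ja_k .
\]
We have $\B_k\psi-\psi=-2\sigma_ka_k$ and
$2(-v_k\partial_kU)_+=s_k|\partial_kU|-v_k\partial_kU$. Hence \eqref{eq:adj}
applied to $\psi$ equals
\[
 G-X-\gamma\psi-\sum_ks_k|\partial_kU|\,\sigma_ka_k .
\]
The functions $G-g$, $X$ and $\psi$ are annihilated by $\Pi$, and $\sigma_ka_k$ is
odd in $v_k$. Therefore, for $f\in\core$,
\[
 \ip fg=\ip{\opL f}\psi-\ip{f-\Pi f}{G-g-X-\gamma\psi}
 +\sum_k\int s_k|\partial_kU|\,\sigma_ka_k\,f_k^-\ud\rho .
\]
The functions $G-g$, $\psi$ and $X$ have degrees $0$, $1$ and $2$ in $\sigma$, so
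they are mutually orthogonal. Also
\[
 \norm{G-g}\le\norm G,\qquad\norm\psi^2=\sum_k\norm{a_k}^2,\qquad
 \norm X^2\le2\sum_{j\ne k}\norm{s_j\partial_ja_k}^2 .
\]
The Cauchy--Schwarz inequality now gives
\[
 |\ip fg|\le\Q(a)^{1/2}\bigl(\gamma^{-1/2}\norm{\opL f}+\D(f)^{1/2}\bigr),
\]
and this extends to $f\in D(\opL)$ by Lemma~\ref{lem:gen}. For mean-zero $f$, take
$g=\Pi f$ and add the bound
$\norm{f-\Pi f}\le\gamma^{-1/2}\D(f)^{1/2}\le\sqrt Q\,\D(f)^{1/2}$. This proves
\eqref{eq:poincare}.

Since $\D(f)\le\norm f\norm{\opL f}$ and $\gamma^{-1}\le Q$, Young's inequality
turns \eqref{eq:poincare} into $\norm f\le\frac12\norm f+3Q\norm{\opL f}$. Thus
\begin{equation}\label{eq:sing}
 \norm f\le6Q\norm{\opL f}.
\end{equation}
An inequality of this type controls time averages of the semigroup; see
\cite{Cha,EL}. To pass to the semigroup itself we use the symmetry
$P_t^*=\F P_t\F$, which is the reversibility up to a velocity flip studied in
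\cite{AL}.

Let $f\in D(\opL)$ have mean zero, and put $f_t=P_tf$ and
$\bar f=\frac1T\int_0^Tf_t\ud t$. Then $\opL\bar f=(f_T-f)/T$, so
$\norm{\bar f}\le12Q\norm f/T$ by \eqref{eq:sing}. The quantity
$\ip{f_{t_1}}{\F f_{t_2}}=\ip f{\F f_{t_1+t_2}}$ depends only on the midpoint
$t=(t_1+t_2)/2$. As $\F\Pi=\Pi\F=\Pi$, for $t_1,t_2\le T$ we get
\[
 \ip{f_{t_1}}{\F f_{t_2}}=\ip{f_t}{\F f_t}\ge\norm{f_t}^2-2\norm{f_t-\Pi f_t}^2
 \ge\norm{f_T}^2-\frac2\gamma\D(f_t).
\]
Average this over $(t_1,t_2)\in[0,T]^2$. The midpoint has density at most $2/T$,
and $\int_0^T\D(f_t)\ud t\le\frac12\norm f^2$. Hence
\[
 \norm{f_T}^2\le\ip{\bar f}{\F\bar f}+\frac2{\gamma T}\norm f^2
 \le\Bigl(\frac{144\,Q^2}{T^2}+\frac{2Q}T\Bigr)\norm f^2 .
\]
For $T=40Q$ the last factor is less than $1/4$. By density, $\trel\le40Q$.
\end{proof}

It remains to construct test fields, and to prove the lower bounds.

\subsection{Gaussian velocities}\label{sec:gauss}

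We first verify \eqref{eq:crit}. For $w\in C_c^\infty$ put
$Y=\norm{w\,\partial_kU}$. Integration by parts gives
\[
 \int w^2\,\partial_kU\,\partial_kU_1\ud\mu=\int\partial_k(w^2\partial_kU_1)\ud\mu
 \le L_k\norm w^2+2\norm{\partial_kw}\bigl(Y+M_k\norm w\bigr).
\]
The left side is at least $Y^2-M_k\norm wY$, so
\[
 Y\bigl(Y-M_k\norm w-2\norm{\partial_kw}\bigr)\le L_k\norm w^2+2M_k\norm w\norm{\partial_kw}.
\]
This forces $Y\le(\sqrt{L_k}+2M_k)\norm w+2\norm{\partial_kw}$.

\smallskip

We now describe the test field. Let $\Omega=\{s:\min_ks_k\ge1/(2d)\}$. By a union
bound, its probability $p$ is at least $1/2$. In this subsection $\EE$ denotes
expectation over $s$ conditioned on $\Omega$. Under $\EE$ the speeds are still
independent, each with density proportional to $e^{-s^2/2}$ on $[1/(2d),\infty)$.
This density is bounded by $2$.

Fix thresholds $\delta_k\in[0,1]$ and put $r_k=\max\{s_k,\delta_k\}$. Direct
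integration gives
\begin{equation}\label{eq:mom}
 \EE r_k^2\lesssim1,\qquad\EE r_k^{-1}\lesssim\ell(1/\delta_k),\qquad
 \EE r_k^{-2}\lesssim\min\{d,1/\delta_k\},\qquad\EE\one_{\{r_k=\delta_k\}}\le2\delta_k .
\end{equation}
Define
\[
 \xi_k=\begin{cases}1,&s_k\ge\delta_k,\\ s_k^2\big/\EE[s_k^2\mid s_k<\delta_k],&s_k<\delta_k.\end{cases}
\]
The second case occurs on $\Omega$ only if $\delta_k>1/(2d)$, and then
$\EE[s_k^2\mid s_k<\delta_k]\ge e^{-1/2}\delta_k^2/3\ge\delta_k^2/5$. Consequently
\begin{equation}\label{eq:xi}
 0\le\xi_k\le5s_k^2/r_k^2 .
\end{equation}
Given $r=(r_1,\dots,r_d)$, the variables $\xi_k-1$ are independent, centered and
bounded by $4$ in absolute value, and $\xi_k-1$ vanishes unless $r_k=\delta_k$.

Let $\phi=\phi^S$ be the field of Lemma~\ref{lem:flow}, where either $S=I$ or
$S=\diag(r_k^2)$. In both cases $\phi$ depends on $s$ only through $r$. We set
\begin{equation}\label{eq:a}
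 a_k=\frac{\one_\Omega}p\,\frac{\xi_k}{s_k}\,\phi_k .
\end{equation}

\begin{lemma}\label{lem:cost}
Under Assumptions~\ref{as:P}--\ref{as:H}, the field \eqref{eq:a} is a test field
for $g$, and
\[
 \Q(a)\lesssim\frac{\norm g^2+\mathcal N}\gamma+\sum_k\EE q_k(r_k)\;\EE\norm{\phi_k}^2,
\]
where
\[
 \mathcal N=\EE\sum_{j,k}\frac{r_j^2}{r_k^2}\norm{\partial_j\phi_k}^2,\qquad
 q_k(r)=\frac\gamma{r^2}+\frac{\Lambda_k}r+\frac{\Lambda_k^2}\gamma\one_{\{r=\delta_k\}} .
\]
\end{lemma}

\begin{proof}
The integrability of $a_k$ and $\nabla_xa_k$ follows from Lemma~\ref{lem:flow},
since the speeds are bounded below on $\Omega$. As $\nabla^*\phi=g$,
\[
 G=\frac{\one_\Omega}p\Bigl(g+\sum_k(\xi_k-1)\,\partial_k^*\phi_k\Bigr).
\]
Conditioning on $r$, we find that $\Pi G=g$ and
\[
 \norm G^2\le2\norm g^2+32\sum_k\EE\bigl[\one_{\{r_k=\delta_k\}}\norm{\partial_k^*\phi_k}^2\bigr].
\]
By Assumption~\ref{as:H},
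$\norm{\partial_k^*\phi_k}\le\Lambda_k\norm{\phi_k}+3\norm{\partial_k\phi_k}$. Also
$\EE\sum_k\norm{\partial_k\phi_k}^2\le\mathcal N$.

By \eqref{eq:xi}, $\xi_k/s_k\le5/r_k$. So the second term of \eqref{eq:cost} is
$\lesssim\mathcal N/\gamma$, and the third is
\[
 \lesssim\sum_k\EE\Bigl[\frac\gamma{r_k^2}\norm{\phi_k}^2
 +\frac1{r_k}\int|\partial_kU|\,\phi_k^2\ud\mu\Bigr].
\]
Using Assumption~\ref{as:H} again,
\[
 \frac1{r_k}\int|\partial_kU|\,\phi_k^2\ud\mu
 \le\frac{\norm{\phi_k}}{r_k}\bigl(\Lambda_k\norm{\phi_k}+2\norm{\partial_k\phi_k}\bigr)
 \le\Bigl(\frac{\Lambda_k}{r_k}+\frac\gamma{r_k^2}\Bigr)\norm{\phi_k}^2
 +\frac1\gamma\norm{\partial_k\phi_k}^2 .
\]
Altogether,
\[
 \Q(a)\lesssim\frac{\norm g^2+\mathcal N}\gamma+\sum_k\EE\bigl[q_k(r_k)\norm{\phi_k}^2\bigr].
\]
The function $q_k$ is nonincreasing on $[\delta_k,\infty)$. By
Lemma~\ref{lem:flow}(ii), $\norm{\phi_k}^2$ is nondecreasing in $r_k$ when the
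other $r_j$ are fixed (it is constant if $S=I$). Chebyshev's association
inequality in the variable $r_k$, together with independence, gives
$\EE[q_k(r_k)\norm{\phi_k}^2]\le\EE q_k(r_k)\,\EE\norm{\phi_k}^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:mom}, for $\delta_k>0$,
\begin{equation}\label{eq:Eq}
 \EE q_k(r_k)\lesssim\frac\gamma{\delta_k}+\Lambda_k\,\ell(1/\delta_k)+\frac{\delta_k\Lambda_k^2}\gamma .
\end{equation}

(a) Take $S=I$ and $\delta_k=\delta=\min\{1,(\gamma+\omega)/\Lambda\}$. By
\eqref{eq:mom} and Lemma~\ref{lem:flow}(iii), we have
$\mathcal N\lesssim\omega^2\norm g^2/(m\delta)$ and $\norm\phi^2\le\norm g^2/m$.
Hence Theorem~\ref{thm:poincare} applies with
\[
 mQ\lesssim\frac{\omega^2+\gamma^2}{\gamma\delta}+\Lambda\,\ell(1/\delta)+\frac{\delta\Lambda^2}\gamma
 \lesssim\frac{(\gamma+\omega)^2}\gamma+\frac{\Lambda(\gamma+\omega)}\gamma
 +\Lambda\,\ell\Bigl(\frac\Lambda{\gamma+\omega}\Bigr).
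\]
Since $\ell\ge1$, this is the claim.

(b) Take $S=\diag(r_k^2)$ and $\delta_k=\min\{1,\gamma/\Lambda_k\}$. Then
\eqref{eq:Eq} gives $\EE q_k(r_k)\lesssim\lambda_k$. Apply Lemma~\ref{lem:flow}(i)
for each $r$ with $A=\Theta^{-1}\diag(\lambda_k)$, and take expectations:
\[
 \mathcal N+\Theta^{-1}\sum_k\lambda_k\,\EE\norm{\phi_k}^2\le\norm g^2 .
\]
Thus $\Q(a)\lesssim(\gamma^{-1}+\Theta)\norm g^2$, and Theorem~\ref{thm:poincare}
applies. For \eqref{eq:sharp}, take $\Theta=(\gamma+\Lambda\,\ell(\Lambda/\gamma))/m$.
\end{proof}

\subsection{Potentials with no upper Hessian bound}

Without Assumption~\ref{as:H}, the only difficult term in \eqref{eq:cost} is
$\int|\partial_kU|\,\phi_k^2\ud\mu$. Near a steep wall it behaves like a boundary
integral, so what we need is a trace inequality.

\begin{lemma}\label{lem:trace}
Under the hypotheses of Theorem~\ref{thm:rough}, if $\bL<\infty$, then for all $k$
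and all $w\in H^1(\mu)$,
\[
 \int|\partial_kU|\,w^2\ud\mu\lesssim\beta\bL\Bigl(\norm w^2+\frac1m\norm{\nabla w}^2\Bigr).
\]
\end{lemma}

The proof adapts the transport proof of the HWI inequality \cite{OV,CE}, with the
tangent inequality for $U$ evaluated at a shifted point. Transport proofs of trace
inequalities on domains appear in \cite{MV}. We use two standard facts.
\begin{itemize}
\item Inequality \eqref{eq:LSI} implies Assumption~\ref{as:P} with the same $m$,
and Talagrand's inequality $W_2(\pi,\mu)^2\le\frac2m\KL(\pi|\mu)$ for all
probability measures $\pi$ \cite{OV,BGL}.
\item If $\pi,\pi'$ have compactly supported densities $\varrho,\varrho'$, the
optimal map from $\pi$ to $\pi'$ for the quadratic cost is the gradient $T$ of a
Lipschitz convex function. With $\nabla T\succeq0$ its almost everywhere Hessian,
$\varrho=\varrho'(T)\det\nabla T$ holds $\pi$-almost everywhere, and
$\operatorname{tr}\nabla T$ is at most the distributional divergence of $T$
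\cite{McC,CE}.
\end{itemize}

\begin{proof}
The marginal density of $x_k$ has total variation at most $\bL$, so it is bounded
by $\bL/2$. Its variance is therefore at least $1/(3\bL^2)$. It is also at most
$1/m$, so
\begin{equation}\label{eq:bLm}
 \bL^2\ge m/3 .
\end{equation}

Put $h=1/(8\bL)$, and let $e_k$ be the $k$-th unit vector. For either sign,
\[
 \int\bigl|e^{-U(x\pm he_k)}-e^{-U(x)}\bigr|\ud x\le h\bL=\tfrac18 .
\]
Hence each of the two sets $\{U(x\pm he_k)>U(x)+1\}$ has $\mu$-measure at most
$1/(8(1-e^{-1}))<1/5$. We can therefore choose a compact set $E$ with
$\mu(E)\ge1/2$ on which
\begin{equation}\label{eq:good}
 U(y\pm he_k)\le U(y)+1\qquad\text{for both signs.}
\end{equation}

By density and Fatou's lemma, we may assume that $w\in C_c^\infty$ and
$\norm w=1$. Let $T$ be the optimal map from $\pi=w^2\mu$ to
$\pi'=\mu(\,\cdot\mid E)$. By the inequalities of Talagrand and \eqref{eq:LSI},
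\begin{equation}\label{eq:W}
 W_2(\pi,\pi')\le W_2(\pi,\mu)+W_2(\mu,\pi')\le\frac2m\norm{\nabla w}+\frac2{\sqrt m}.
\end{equation}
For $\pi$-almost every $x$, apply \eqref{eq:good} at $y=T(x)$, and apply
Assumption~\ref{as:K} between $x$ and $T(x)+h\sgn(\partial_kU(x))e_k$. This gives
\begin{equation}\label{eq:tangent}
 h|\partial_kU(x)|\le1+U(T(x))-U(x)-\nabla U(x)\cdot(T(x)-x)+K|T(x)-x|^2+Kh^2 .
\end{equation}
The equation $w^2e^{-U}=\mu(E)^{-1}e^{-U(T)}\det\nabla T$ and the inequality
$\log\det\nabla T\le\operatorname{tr}\nabla T-d$ give
\[
 U(T)-U\le\operatorname{tr}\nabla T-d-\log w^2+\log2 .
\]
We have $\int\log w^2\ud\pi\ge0$ by Jensen's inequality. Since $w^2e^{-U}$ is
nonnegative, Lipschitz and compactly supported,
\begin{align*}
 \int(\operatorname{tr}\nabla T-d)\ud\pi&\le-\int(T-x)\cdot\nabla(w^2e^{-U})\ud x\\
 &\le\int(T-x)\cdot\nabla U\ud\pi+2\norm{\nabla w}\,W_2(\pi,\pi').
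\end{align*}
When we integrate \eqref{eq:tangent} against $\pi$, the terms with $\nabla U$
cancel, and we obtain
\[
 h\int|\partial_kU|\ud\pi\le1+\log2+Kh^2+2\norm{\nabla w}\,W_2(\pi,\pi')+K\,W_2(\pi,\pi')^2 .
\]
By \eqref{eq:bLm} and \eqref{eq:W}, the right side is
$\lesssim\beta(1+\norm{\nabla w}^2/m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rough}]
We may assume $\bL<\infty$. Let $\phi=\phi^I$. Lemma~\ref{lem:flow}(iii), and
Lemma~\ref{lem:trace} applied to each $\phi_k$, give
\[
 \norm\phi^2\le\frac{\norm g^2}m,\qquad
 \sum_{j,k}\norm{\partial_j\phi_k}^2\le\beta\norm g^2,\qquad
 \sum_k\int|\partial_kU|\,\phi_k^2\ud\mu\lesssim\frac{\beta^2\bL}m\norm g^2 .
\]
For unit speeds take $a=\phi$. Then $G=g$, and
$\Q(a)\lesssim(\beta/\gamma+\gamma/m+\beta^2\bL/m)\norm g^2$.

For Gaussian velocities take \eqref{eq:a} with $S=I$ and $\delta_k=0$, that is,
$a_k=\one_\Omega\phi_k/(ps_k)$. Then $G=\one_\Omega\,g/p$. By \eqref{eq:mom},
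$\EE[s_j^2/s_k^2]\lesssim d$, $\EE s_k^{-2}\lesssim d$ and
$\EE s_k^{-1}\lesssim\log(e+d)$. Hence
\[
 \Q(a)\lesssim\Bigl(\frac{d\beta}\gamma+\frac{d\gamma}m+\frac{\beta^2\bL}m\log(e+d)\Bigr)\norm g^2 .
\]
In both cases Theorem~\ref{thm:poincare} completes the proof.
\end{proof}

\subsection{Lower bounds}

The next lemma is a form of the variational lower bound for asymptotic variances;
see \cite{KLO}. From now on $\EE$ is the unconditioned expectation under $\rho$.

\begin{lemma}\label{lem:lower}
Let $F=F(x,s)$ be such that $F$ and all $s_k\partial_kF$ belong to $L^2(\rho)$. If
$\trel<\infty$, then
\[
 \Var_\mu(\Pi F)\le4\,\trel\,\E(F),\qquad
 \E(F):=\gamma\norm{F-\Pi F}^2+\sum_k\EE\frac{s_k^2(\partial_kF)^2}{\gamma+s_k|\partial_kU|}.
\]
\end{lemma}

\begin{proof}
Let $g=\Pi F-\EE F$ and $f=\int_0^\infty P_tg\ud t$. Then $\opL f=-g$ and
$\norm f\le2\trel\norm g$, so $\D(f)=\ip fg\le2\trel\norm g^2$. Since $\B_kF=F$ for
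all $k$, \eqref{eq:adj} gives
\[
 \norm g^2=-\ip{\opL f}F=\sum_k\EE\bigl[\hat f_k\,s_k\partial_kF\bigr]+\gamma\ip{f-\Pi f}{F-\Pi F},
\]
where $\hat f_k(x,s)$ is the average of $\sigma_kf$ over the signs. Bessel's
inequality gives $\sum_k\norm{\hat f_k}^2\le\norm{f-\Pi f}^2$. Also, $\hat f_k^2$ is
at most the average of $(f_k^-)^2$ over the signs. Therefore
$\sum_k\EE[(\gamma+s_k|\partial_kU|)\hat f_k^2]\le\D(f)$. By Cauchy--Schwarz,
$\norm g^4\le2\D(f)\E(F)$, and the claim follows.
\end{proof}

For Gaussian velocities, $v_1^2-1$ is a mean-zero eigenfunction of $\opL$ with
eigenvalue $-\gamma$. So for every potential,
\begin{equation}\label{eq:trivial}
 \trel\ge\frac{\log2}\gamma .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
\emph{The potentials.} Let $n=\lfloor d/2\rfloor$,
$z=\frac1n\sum_{j=n+1}^{2n}x_j$, and $y_k=x_k-z$ for $k\le n$. Put
\[
 U=\frac{3m}2\Bigl(|y|^2+\sum_{j>n}x_j^2\Bigr)+\sum_{k\le n}V(y_k)+\text{const},
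\]
where $V(t)=\Lambda|t|/8$ (first case) or $V(t)=\Lambda^2t^2/8$ (second case).

Since $nz^2\le\sum_{j>n}x_j^2$, we have $|y|^2\le2|x|^2$, and the bracket lies
between $|x|^2/3$ and $3|x|^2$. Thus $\nabla^2U\succeq mI$. In the first case each
partial derivative of $\sum_kV(y_k)$ is bounded by $\Lambda/8$, so \eqref{eq:crit}
gives Assumption~\ref{as:H} with constant $3\sqrt m+\Lambda/4\le\Lambda$. In the
second case $\nabla^2U\preceq(9m+\Lambda^2/2)I\preceq\Lambda^2I$.

Under $\mu$, the variables $z,y_1,\dots,y_n$ are independent and
$\Var z=1/(3mn)$. The $y_k$ are identically distributed and symmetric, with
$\EE y_k^2\lesssim\Lambda^{-2}$. For $k\le n$ we have
$\partial_kU=3my_k+V'(y_k)$.

Lemma~\ref{lem:lower} with $F=z$, for which $\E(F)\le1/(n\gamma)$, gives
$\trel\ge\gamma/(12m)$. Together with \eqref{eq:trivial}, this proves the claim
when $\gamma\ge\Lambda$. Now assume $\delta:=\gamma/\Lambda<1$.

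\emph{The test function.} In the first case let $\theta(t)=t$. In the second let
$\theta$ be the odd function with $\theta'(t)=2\cdot\one_{\{|t|\ge t_0\}}$, where
$t_0$ is the median of $|y_1|$. In both cases
\[
 \EE\theta'(y_k)=1,\qquad\EE\theta(y_k)^2\lesssim\Lambda^{-2},\qquad
 |\partial_kU|\gtrsim\Lambda\ \text{ wherever }\theta'(y_k)\ne0 .
\]
With $r_k=\max\{s_k,\delta\}$, define
\[
 H=\sum_{k\le n}\frac1{r_k},\qquad c_k=\frac1{r_kH},\qquad F=z+\sum_{k\le n}c_k\,\theta(y_k).
\]
Then $\Var_\mu(\Pi F)\ge\Var z$, and
\[
 \sum_kc_k=1,\qquad\sum_ks_kc_k^2\le\frac1H,\qquad\sum_kc_k^2\le\frac1{\delta H}.
\]
We estimate the three contributions to $\E(F)$.
\begin{itemize}
\item The $\theta(y_k)$ are independent and centered, so
$\gamma\norm{F-\Pi F}^2\lesssim\gamma\Lambda^{-2}\,\EE\sum_kc_k^2\le\Lambda^{-1}\EE H^{-1}$.
\item For $k\le n$ we have $\partial_kF=c_k\theta'(y_k)$. These coordinates
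contribute $\lesssim\Lambda^{-1}\EE\sum_ks_kc_k^2\le\Lambda^{-1}\EE H^{-1}$.
\item For $n<j\le2n$ we have $\partial_jF=\frac1n\sum_kc_k(1-\theta'(y_k))$. This
vanishes in the first case. In the second case these coordinates contribute at
most $(n\gamma)^{-1}\EE\sum_kc_k^2\le\Lambda(n\gamma^2)^{-1}\EE H^{-1}$. This is
$\lesssim\Lambda^{-1}\EE H^{-1}$ when $d\ge\Lambda^2/\gamma^2$.
\end{itemize}
Lemma~\ref{lem:lower} therefore gives
\[
 \trel\gtrsim\frac\Lambda{m\,n\,\EE H^{-1}} .
\]
For unit speeds $H=n$, and we are done.

\emph{The harmonic mean.} For Gaussian velocities it remains to prove
$\EE H^{-1}\lesssim1/(n\,\ell(1/\delta))$. Let $\delta'=\max\{\delta,1/n\}$ and
$H'=\sum_{k\le n}1/\max\{s_k,\delta'\}$, so that $H'\le H$. Then
\[
 \EE H'\gtrsim n\bigl(1+\log(1/\delta')\bigr)\gtrsim n\,\ell(1/\delta),\qquad
 \Var H'\lesssim n/\delta'\le n^2 .
\]
By Chebyshev's inequality, the event $\{H'<\frac12\EE H'\}$ has probability
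$\lesssim\ell(1/\delta)^{-2}$. The inequality between the harmonic and arithmetic
means gives $H^{-1}\le n^{-2}\sum_kr_k$, so $\EE H^{-2}\lesssim n^{-2}$. By
Cauchy--Schwarz, this event contributes $\lesssim1/(n\,\ell(1/\delta))$ to
$\EE H^{-1}$. Its complement contributes at most $2/\EE H'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Let $\Lambda_k=\sqrt{A_{kk}}$ and $D=\diag(\gamma+\Lambda_k)$. Then
$\diag(\lambda_k)\preceq\ell_AD\preceq\ell_A\Theta_AA$, so the upper bound follows
from \eqref{eq:crit} and Theorem~\ref{thm:main}(b).

Under $\mu$, $\partial_kU$ has the law of $\Lambda_kZ$ with $Z$ standard normal.
For $c\ge0$ one has $\EE(\gamma+c|Z|)^{-1}\lesssim\log(e+c/\gamma)/(\gamma+c)$.
Taking $c=s_k\Lambda_k$ and integrating over $s_k$ gives
\[
 \EE\frac{s_k^2}{\gamma+s_k|\partial_kU|}\lesssim\frac{\ell_A}{\gamma+\Lambda_k}.
\]
For $F=b\cdot x$, Lemma~\ref{lem:lower} then yields
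$b^\top A^{-1}b\lesssim\trel\,\ell_A\,b^\top D^{-1}b$. Optimize over $b$ and use
\eqref{eq:trivial}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(c)]
Let $y=x_1+x_2$, $z=x_1-x_2$ and
\[
 U=\max\bigl\{|y|+|z|,\ 2y+N|z|-N\bigr\}+\text{const}.
\]
This function is convex. The maximum is at least $|y|+|z|$, with equality on
$\{|y|\le1,\ |z|\le\frac12\}$. Hence $e^{-U}\lesssim e^{-|y|-|z|}$ uniformly in $N$.
So $\bL\lesssim1$ by \eqref{eq:flip}, and $\EE|x|^2\lesssim1$. A log-concave measure
satisfies Assumption~\ref{as:P} with $m\gtrsim1/\EE|x|^2$ \cite{Bob}, so
$m\gtrsim1$.

On $\{y>N\}$ the second term attains the maximum. There
$|\partial_1U|,|\partial_2U|\ge N/2$ almost everywhere, and the density of $y$ is
proportional to $e^{-2y}$. Fix a nonzero $\zeta\in C_c^\infty(0,1)$ with
$\int\zeta(t)e^{-2t}\ud t=0$, and put $F=\zeta(y-N)$. Then $F$ has mean zero, and
for every $\gamma$,
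\[
 \E(F)\le\frac4N\norm{\zeta'(y-N)}^2\lesssim\frac1N\norm F^2 .
\]
Lemma~\ref{lem:lower} gives $\trel\gtrsim N$.
\end{proof}

\end{document}
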